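\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,url}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Bounds for the Traveling Salesman Constant]{A Short Proof of Bounds for the Traveling Salesman Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shortest path through $n$ independent uniform points in the unit square has length $(\beta+o(1))\sqrt n$ almost surely. We give a short proof of Steinerberger's bounds
$$ \frac58+\frac{19}{5184} \leq \beta \leq \beta_{BHH}-\varepsilon_0, \qquad \varepsilon_0>\frac{9}{16}10^{-6},$$
where $\beta_{BHH}\approx 0.92116$ is the upper bound of Beardwood, Halton \& Hammersley. The lower bound comes from counting the short edges of the relative neighborhood graph. A few more lines give $\beta>0.6423$. All numerical values in the proofs can be checked by hand.
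\end{abstract}
\maketitle

\section{Introduction and statement of results}
Write $L(x_1,\dots,x_n)$ for the length of a shortest path visiting the points $x_1,\dots,x_n$ of the plane. In the unit square this length is at most $C\sqrt n$ for an absolute constant $C$ (see Few \cite{few}). For random points there is a limit law \cite{beard}.

\begin{thm}[Beardwood, Halton \& Hammersley, 1959] There is a constant $\beta$ such that, for independent points $X_1,X_2,\dots$ uniformly distributed in $[0,1]^2$,
$$ \frac{L(X_1,\dots,X_n)}{\sqrt n}\rightarrow\beta \qquad \mbox{almost surely.}$$
\end{thm}

By bounded convergence, the expectations converge to $\beta$ as well. This is the only fact about $\beta$ that we will use. The value of the constant is unknown, and simulations place it near $0.712$. The estimates of \cite{beard} are $5/8\leq\beta\leq\beta_{BHH}$, where
$$\beta_{BHH}=2\int_0^\infty\int_0^{\sqrt3}\sqrt{z^2+t^2}\,e^{-\sqrt3 z}\left(1-\frac{t}{\sqrt3}\right)dt\,dz\approx 0.92116.$$

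Steinerberger \cite{stein} stated the improvement $5/8+19/5184\leq\beta\leq\beta_{BHH}-\varepsilon_0$ with an explicit $\varepsilon_0>\frac{9}{16}10^{-6}$. His upper bound has since been lowered, with the help of computers, by Carlsson \& Yu \cite{cy}, Gaudio \& Guan \cite{gg} and Dong \& Cao \cite{dc}, who reach $0.8810$. His lower bound, $0.62866\dots$, rests on an analysis of isolated triples of points. Gaudio \& Jaillet \cite{gj} found a counting error in that analysis: the corrected argument gives $5/8+19/10368$, and their refinement of it gives $0.6277$.

The stated lower bound does follow from two recent results. In a study of persistent homology, Draganov, Edelsbrunner, Rosenmeier \& Saghafian \cite{ders} raised the lower bound for the minimal spanning tree constant, which is at most $\beta$, from $0.6008$ \cite{ab} to $0.6289$. Dong \& Cao \cite{dc} proved $\beta>0.64219$ by computer-assisted integration over clusters of three, four and five points. The aim of this paper is to prove both of Steinerberger's bounds by elementary means.

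\begin{theorem}\label{main} We have
$$ \frac58+\frac{19}{5184}<0.629<\beta\leq\beta_{BHH}-\varepsilon_0,$$
where $\varepsilon_0$ is the seven-dimensional integral defined in \eqref{eps} below, and
$$\varepsilon_0>3\cdot10^{-5}>\frac{9}{16}10^{-6}.$$
\end{theorem}

The main simplification is in the lower bound. We show that a path needs no more short edges than the relative neighborhood graph provides, and then count those. This is a computation about a single pair of points and leads to a one-dimensional integral. The graph, and the fact that it contains the minimal spanning tree, are due to Toussaint \cite{tou}; first-moment computations for it are standard \cite{as,dev}. Counting components at each distance threshold and integrating is the approach of \cite{ab,dc}. Our contribution is the observation that these two ideas together suffice.

For the upper bound we keep Steinerberger's exchange of two points, applied to blocks with common endpoints as in \cite{cy}. Here only the bookkeeping is new: we work with a fixed number of points in a single strip and need no Poisson process.

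Combining our count with the classical one gives slightly more than the rigorous lower bound of \cite{dc}, which is the best one we are aware of.

\begin{theorem}\label{extra} We have $\beta>0.6423$.
\end{theorem}

\section{Proof of the Upper Bound}

\subsection{The classical construction.} Put $h=\sqrt3$. Beardwood, Halton \& Hammersley scale the points to unit density, divide the square into strips of height $h$ and cross each strip in the order of the first coordinate. Four consecutive points of a strip are modeled by
$$p_1=(0,y_1),\qquad p_2=(z_1,y_2),\qquad p_3=(z_1+z_2,y_3),\qquad p_4=(z_1+z_2+z_3,y_4),$$
where all seven variables are independent, the $y_i$ are uniform on $[0,h]$ and the $z_i$ have density $he^{-hz}$ on $[0,\infty)$. Since $|y_{i+1}-y_i|$ has density $(2/h)(1-t/h)$ on $[0,h]$, we have
$$\mathbb{E}\|p_{i+1}-p_i\|=\beta_{BHH}\qquad\mbox{for } i=1,2,3.$$

\subsection{Exchanging two points.} Taking the route $p_1p_3p_2p_4$ in place of $p_1p_2p_3p_4$ saves the length
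$$X=\|p_1-p_2\|+\|p_3-p_4\|-\|p_1-p_3\|-\|p_2-p_4\|,$$
which may be negative. Writing $a_+=\max(a,0)$, we define
\begin{equation}\label{eps}
\varepsilon_0=\frac13\,\mathbb{E}X_+ .
\end{equation}
The shorter of the two routes then has expected length $3(\beta_{BHH}-\varepsilon_0)$. The constant in \cite{stein} is $\frac14\mathbb{E}X_+$, so our upper bound contains the one given there.

\begin{lemma} We have $\varepsilon_0>3\cdot10^{-5}$.
\end{lemma}
\begin{proof} Suppose that
$$y_1,y_3\geq\frac{3h}{4},\qquad y_2,y_4\leq\frac h4,\qquad z_1+z_2+z_3\leq\frac h3.$$
The edges $p_1p_2$ and $p_3p_4$ have length at least $h/2$. Each of $p_1p_3$ and $p_2p_4$ fits into a rectangle with sides $h/3$ and $h/4$, whose diagonal is $5h/12$. Hence $X\geq h/6$. The variable $h(z_1+z_2+z_3)$ has density $t^2e^{-t}/2$ and $h^2/3=1$, so the event above has probability
$$\frac1{4^4}\int_0^1\frac{t^2}{2}e^{-t}dt=\frac1{256}\left(1-\frac5{2e}\right)>\frac{0.08}{256}.$$
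Thus $\varepsilon_0>\frac13\cdot\frac{\sqrt3}{6}\cdot\frac{0.08}{256}>3\cdot10^{-5}$.
\end{proof}

\begin{proof}[Proof of the upper bound] Let $n=3m^2+1$ and $T=hm^2$, and place $n$ independent uniform points in the strip $[0,T]\times[0,h]$. Label them $q_0,\dots,q_{3m^2}$ from left to right. For $0\leq j<m^2$, go from $q_{3j}$ to $q_{3j+3}$ by the shorter of the two routes through $q_{3j+1}$ and $q_{3j+2}$. These $m^2$ blocks form a path through all the points.

The heights of the $q_i$ are independent, uniform and independent of the first coordinates. The spacings of uniform order statistics are uniformly distributed on a simplex, so the three horizontal gaps of every block have the same density
$$\frac{n(n-1)(n-2)}{T^3}\left(1-\frac{z_1+z_2+z_3}{T}\right)_+^{n-3}.$$
As $m\to\infty$, this tends to $h^3e^{-h(z_1+z_2+z_3)}$ and is bounded by a constant times $e^{-(z_1+z_2+z_3)}$. The length of a block is at most $z_1+z_2+z_3+3h$. By dominated convergence, the path has expected length $3m^2(\beta_{BHH}-\varepsilon_0+o(1))$.

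Now cut the strip vertically into $m$ pieces of length $hm$, reflect every second piece from left to right, and stack the pieces in order. The points become independent and uniform in a square of side $hm$. Each cut meets only one block and so is crossed at most three times. Each crossing is repaired by a vertical segment of length $h$. We obtain a curve through all the points at an extra cost of at most $3hm$. The shortest path through them has expected length $hm(\beta+o(1))\sqrt n=3m^2(\beta+o(1))$, and therefore
$$3m^2(\beta+o(1))\leq3m^2(\beta_{BHH}-\varepsilon_0+o(1))+3hm.$$
Divide by $3m^2$ and let $m\to\infty$.
\end{proof}

\section{Proof of the Lower Bound}

\subsection{Long edges.} From now on, $X_1,\dots,X_n$ are independent and uniform in $Q=[0,\sqrt n]^2$, so that $\mathbb{E}L/n\to\beta$. Let $N(r)$ be the number of edges longer than $r$ in the shortest path. Since $L=\int_0^\infty N(r)\,dr$, Fatou's lemma gives
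\begin{equation}\label{layer}
\beta\geq\int_0^\infty\nu(r)\,dr,\qquad\mbox{where}\qquad\nu(r)=\liminf_{n\to\infty}\frac{\mathbb{E}N(r)}{n}\geq0.
\end{equation}

\subsection{The classical argument.} We recall how the bound $5/8$ arises from \eqref{layer}, as in \cite{dc}. This is needed only for Theorem \ref{extra}. Let $d_i$ be the number of other points within distance $r$ of $X_i$. Unless $X_i$ is an end of the path, it lies on at least $(2-d_i)_+$ edges longer than $r$. Hence $2N(r)\geq\sum_i(2-d_i)_+-2$. Each $d_i$ is stochastically dominated by a binomial variable with parameters $n-1$ and $\pi r^2/n$, which converges in law to a Poisson variable with mean $\pi r^2$. It follows that
\begin{equation}\label{old}
\nu(r)\geq\left(1+\frac{\pi r^2}{2}\right)e^{-\pi r^2}.
\end{equation}
The right-hand side has integral $5/8$ over $[0,\infty)$.

\subsection{Counting empty lunes.} The \emph{lune} of two points $x,y$ is the set of all $z$ with
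$$\max(\|x-z\|,\|y-z\|)<\|x-y\|.$$
It is covered by two sectors of angle $2\pi/3$ that overlap in a rhombus, so its area is $A\|x-y\|^2$, where
$$A=\frac{2\pi}{3}-\frac{\sqrt3}{2}=1.22836\dots$$
Two of our points are \emph{relative neighbors} if their lune contains none of the points. Let $M(r)$ be the number of unordered pairs of relative neighbors at distance at most $r$.

\begin{figure}[h!]
\begin{tikzpicture}[scale=0.75]
\filldraw[fill=gray!20,thick] (1,-1.732) arc (-60:60:2) arc (120:240:2) -- cycle;
\draw[dashed] (0,0) -- (2,0);
\draw (0,0) -- (1.15,0.9) -- (2,0);
\fill (0,0) circle (0.06) node[left] {$x$};
\fill (2,0) circle (0.06) node[right] {$y$};
\fill (1.15,0.9) circle (0.06) node[above] {$z$};
\end{tikzpicture}
\caption{A point in the lune links $x$ to $y$ by two shorter edges.}
\end{figure}

\begin{lemma} Every connected graph on the $n$ points has at least $n-1-M(r)$ edges longer than $r$.
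\end{lemma}
\begin{proof} Let $G$ be the graph on the $n$ points whose edges are the pairs counted by $M(r)$. It has at least $n-M(r)$ components, so it suffices to show that points in different components are more than $r$ apart.

Take a closest pair $x,y$ lying in different components and suppose that $\|x-y\|\leq r$. As $xy$ is not an edge of $G$, the lune contains one of the points, say $z$. This point is strictly closer to both $x$ and $y$ than they are to each other. By minimality, it lies both in the component of $x$ and in that of $y$, a contradiction.
\end{proof}

\begin{lemma} For every $r>0$,
$$\lim_{n\to\infty}\frac{\mathbb{E}M(r)}{n}=\pi\int_0^r se^{-As^2}ds.$$
\end{lemma}
\begin{proof} We have $\mathbb{E}M(r)/n=P(n-1)/2$, where $P$ is the probability that $X_1$ and $X_2$ are relative neighbors at distance at most $r$. Condition on $X_1$. If the disk of radius $r$ around $X_1$ lies in $Q$, then so does every lune in question, and the conditional probability equals
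$$\frac1n\int_0^r2\pi s\left(1-\frac{As^2}{n}\right)^{n-2}ds.$$
The remaining positions of $X_1$ have probability at most $4r/\sqrt n$, and for them the conditional probability is at most $\pi r^2/n$. Multiply by $(n-1)/2$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound] The two lemmas give $\nu(r)\geq1-\pi\int_0^rse^{-As^2}ds$. Integrating over $0\leq r\leq R$ and substituting $s=Ru$, we get
\begin{equation}\label{new}
\int_0^R\nu(r)\,dr\geq R-\pi R^3I(AR^2),\qquad\mbox{where}\qquad I(t)=\int_0^1u(1-u)e^{-tu^2}du.
\end{equation}
The function $I$ is decreasing. For $v\geq0$, the Taylor polynomial of degree six bounds $e^{-v}$ from above, whence
\begin{equation}\label{taylor}
I(t)\leq\frac16-\frac t{20}+\frac{t^2}{84}-\frac{t^3}{432}+\frac{t^4}{2640}-\frac{t^5}{18720}+\frac{t^6}{151200}\qquad\mbox{for } t\geq0.
\end{equation}
Take $R=1.1$, so that $AR^2>1.486$. At $t=1.486$, with each term rounded to six decimals, the right-hand side of \eqref{taylor} reads
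$$0.166667-0.074300+0.026288-0.007596+0.001847-0.000387+0.000071=0.112590.$$
Thus $I(AR^2)<0.1126$, and \eqref{layer} and \eqref{new} yield
$$\beta>1.1-1.331\cdot\pi\cdot0.1126>0.629.$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\textbf{Remark.} The argument uses only that a path is connected. It therefore also gives the lower bound $0.629$ for the minimal spanning tree constant, slightly more than the $0.6289$ of \cite{ders}.

\subsection{Combining the two estimates.} The lunes give the better estimate for small $r$ and the degrees give the better one for large $r$. We switch at $r=1$.

\begin{proof}[Proof of Theorem \ref{extra}] We have $A>1.228$, and at $t=1.228$ the right-hand side of \eqref{taylor} equals $0.119667\dots$ By \eqref{new},
$$\int_0^1\nu(r)\,dr>1-\pi\cdot0.11967>0.62404.$$
By \eqref{old} and an integration by parts,
$$\int_1^\infty\nu(r)\,dr\geq\frac{e^{-\pi}}4+\frac54\int_1^\infty e^{-\pi r^2}dr.$$
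The substitution $\pi r^2=\pi+t$ and Jensen's inequality for the probability measure $e^{-t}dt$ give
$$\int_1^\infty e^{-\pi r^2}dr=e^{-\pi}\int_0^\infty\frac{e^{-t}\,dt}{2\sqrt{\pi(\pi+t)}}\geq\frac{e^{-\pi}}{2\sqrt{\pi(\pi+1)}}.$$
Since $e^{-\pi}>0.043213$ and $\sqrt{\pi(\pi+1)}<3.6072$, we obtain $\int_1^\infty\nu(r)\,dr>0.01829$. By \eqref{layer},
$$\beta>0.62404+0.01829>0.6423. \qedhere$$
\end{proof}

\end{document}
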